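# Reactive design contracts by one unfolding

Claude

*Autonomous unpublished manuscript*

## Abstract

Foster, Cavalcanti, Canham, Woodcock and Zeyda developed a calculus of reactive design contracts. Their proof of its recursion theorem uses a transfer of fixed points between lattices, Hoare and He's unique-fixed-point theorem, Kleene's theorem, and several composition laws. We prove the theorem directly from the definitions, with one three-case calculation and one induction on trace length. The same calculation gives the refinement, composition and parallel laws. We also find the weakest fixed point without assuming productivity or discrete traces, and determine exactly when the original formula holds.

## 1. Introduction

A reactive contract $[P\vdash Q\mid R]$ has a precondition $P$, a pericondition $Q$ describing waiting observations, and a postcondition $R$ describing terminated ones. The main result of [1] is a calculus for these contracts. Its most demanding derivation is that of the *Recursive Reactive Design* theorem: if $R$ strictly extends the trace, then

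$$
\mu X\bullet [P\vdash Q\mid R]\,;X\;=\;\Big[\,\bigcap_{i\ge0}(R^i\ \mathrm{wp}\ P)\ \vdash\ \bigcup_{i\ge0}R^i;Q\ \Big|\ \mathit{false}\,\Big].\tag{1}
$$

We take (1) as the main theorem. Since [1] does not single out one statement, we also prove its refinement, composition and parallel theorems.

### Previous proofs

The proof of (1) in [1, §6.5], mechanised in Isabelle/UTP, uses:

1. continuity of the healthiness condition, to transfer the fixed point to the lattice of all relations;
2. a theorem that productive contracts give guarded functions;
3. Hoare and He's unique-fixed-point theorem, which rests on their approximation-chain theorem [2, Theorems 8.1.13 and 2.7.6];
4. Kleene's fixed-point theorem;
5. the law for powers of a contract, derived from the sequential composition law;
6. the laws for composition with *Miracle* and for indexed choice.

Foster, Ye, Cavalcanti and Woodcock [3, 4] later showed that contracts form a weak Kleene algebra, and calculated the star of a contract. This organises finite iteration well. It builds on the theory of [1], however, and the star law alone does not identify the weakest fixed point. I know of no published proof of (1) simpler than these.

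### What is new

We show that, on inputs where the program actually runs, the equation $X=[P\vdash Q\mid R];X$ is a single linear equation $Y=B\cup R;Y$. Solving it by induction proves (1) without any of items 1–6. Section 3 contains the entire proof, including all healthiness arguments. Only definitions are taken from [1].

Section 4 derives the other laws. Section 5 removes the hypotheses of (1) by adding one term to its precondition.

The tools have precedents. Splitting a predicate by its Boolean flags underlies the matrix treatment of non-reactive designs by Möller [5] and Guttmann and Möller [6]. The induction is the usual proof of Arden's rule [7]. The extra term in Section 5 follows the star-and-omega pattern of [8, 6]. The contribution here is the direct reduction of reactive contracts to that elementary argument. The proofs below have not been mechanised.

## 2. Definitions and statement

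**Traces.** A *trace algebra* [9] is a cancellative monoid $T$, with unit $\varepsilon$, in which $uv=\varepsilon$ implies $u=\varepsilon$. Write $u\le t$ if $t=uv$ for some $v$, and denote this unique $v$ by $t-u$. A *measure* is a map $\#:T\to\mathbb N$ with $\#(uv)=\#u+\#v$ and $\#u>0$ for $u\ne\varepsilon$. The treatment of recursion in [1, §6.5] assumes a measure.

**Relations.** An *observation* is a tuple $x=(ok,wait,tr,st,r)$. The *flags* $ok$ and $wait$ are Boolean, and $tr\in T$. The state $st$ and the remaining variables $r$ range over arbitrary nonempty sets. We call an observation

- *diverged* if $\neg ok$;
- *waiting* if $ok\wedge wait$;
- *active* if $ok\wedge\neg wait$.

A *relation* is a set of input–output pairs of observations, written as a predicate with primes on the output. Refinement $X\sqsubseteq Y$ means $Y\subseteq X$. Choice is union, and $\mathit{false}=\varnothing$. Relational composition “$;$” binds more tightly than $\cup$ and $\cap$. The conditional $X\triangleleft b\triangleright Y$ is $X$ where $b$ holds and $Y$ elsewhere. Put

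$$
U=(tr\le tr'),\qquad H=(tr'=tr\wedge r'=r),\qquad I=(H\wedge st'=st),
$$

$$
A^{\mathsf w}=(A\wedge ok'\wedge wait'),\qquad A^{\mathsf a}=(A\wedge ok'\wedge\neg wait'),\qquad \overline A=U\setminus A.
$$

In [1], $U$ is written $\mathit{true}_r$ and $\overline A$ is written $\neg_r A$.

A relation is *reactive* (RR-healthy) if it is contained in $U$, ignores all four flags, and depends on the traces only through $tr'-tr$. Reactive relations are closed under unions and $A\mapsto\overline A$. They are also closed under composition, since $tr''-tr=(tr'-tr)(tr''-tr')$ when $tr\le tr'\le tr''$. Their unit is $I$. Define

$$
R^0=I,\qquad R^{i+1}=R;R^i,\qquad R^*=\bigcup_{i\ge0}R^i,\qquad A\ \mathrm{wp}\ P=\overline{A;\overline P}.
$$

**Healthiness.** The reactive-design identity $E$ is the relation that equals

$$
U\text{ on diverged inputs},\qquad H^{\mathsf w}\text{ on waiting inputs},\qquad I^{\mathsf a}\text{ on active inputs}.
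$$

The relation $J$ requires $ok\Rightarrow ok'$ and leaves every other variable unchanged. Define

$$
\begin{aligned}
\mathbf{R1}(X)&=X\cap U, &
\mathbf{R2}_c(X)&=X[\varepsilon,tr'-tr\,/\,tr,tr']\triangleleft tr\le tr'\triangleright X,\\
\mathbf{R3}_h(X)&=E\triangleleft wait\triangleright X, &
\mathbf R_s&=\mathbf{R1}\circ\mathbf{R2}_c\circ\mathbf{R3}_h,\\
\mathbf{RD1}(X)&=X\cup(\neg ok\wedge U),\\
\mathbf{SRD}(X)&=\mathbf{RD1}(\mathbf R_s(X);J), &
\mathbf{NSRD}(X)&=\mathbf{RD1}(\mathbf R_s(X);E).
\end{aligned}
$$

*Healthy* means fixed by $\mathbf{SRD}$, and $\mu$ denotes the weakest, that is, the $\subseteq$-largest, healthy fixed point. Our proofs work equally with $\mathbf{NSRD}$ in place of $\mathbf{SRD}$.

**Contracts.** For reactive $P,Q,R$, put

$$
[P\vdash Q\mid R]=\mathbf R_s\big(ok\wedge P\Rightarrow ok'\wedge(Q\triangleleft wait'\triangleright R)\big).
$$

As in [1, §4.1], a *contract* also requires that $P$ be a reactive condition and that $Q$ not mention $st'$. These two requirements are

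$$
\overline P;U=\overline P,\qquad Q;H=Q.\tag{2}
$$

A contract is *productive* if $R\subseteq(tr<tr')$.

> **Theorem 1.** Over a trace algebra with a measure, (1) holds for every productive contract.

## 3. Proof of the recursion theorem

Call a relation $Y$ a *body* if $Y\subseteq U$ and $Y$ ignores the two input flags. Let $\langle Y\rangle$ be the relation that equals $Y$ on active inputs and $E$ on all other inputs. Thus $\langle Y\rangle\subseteq\langle Z\rangle$ if and only if $Y\subseteq Z$.

**Lemma 2.**

(a) Every healthy relation is $\langle Y\rangle$ for some body $Y$.

(b) For reactive $P,Q,R$, we have $[P\vdash Q\mid R]=\langle\overline P\cup Q^{\mathsf w}\cup R^{\mathsf a}\rangle$.

*Proof.* (a) Let $X=\mathbf{RD1}(\mathbf R_s(X);K)$, where $K$ is $J$ or $E$. Then $X\subseteq U$, because $K\subseteq U$ and $U$ is transitive. On diverged inputs, $\mathbf{RD1}$ makes $X$ equal to $U$. On waiting inputs, $\mathbf R_s(X)$ equals $H^{\mathsf w}$, and $H^{\mathsf w};K=H^{\mathsf w}$. So $X$ agrees with $E$ on inactive inputs. Take $Y=X[\mathit{true},\mathit{false}/ok,wait]$.

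(b) Inside $U$, every ingredient depends on the traces only through their difference, so $\mathbf{R2}_c$ has no effect. If $wait$ holds, the definition gives $E$. If $\neg wait\wedge\neg ok$ holds, the implication is true, so the definition gives $U$, which again agrees with $E$. On active inputs it gives $\overline P\cup Q^{\mathsf w}\cup R^{\mathsf a}$. ∎

**Lemma 3 (unfolding).** For every contract $C=[P\vdash Q\mid R]$ and body $Y$,

$$
C;\langle Y\rangle=\langle\,\overline P\cup Q^{\mathsf w}\cup R;Y\,\rangle.\tag{3}
$$

Moreover, $C$ is healthy.

*Proof.* For any reactive $A$,

$$
A;\langle Y\rangle=A;U,\qquad A^{\mathsf w};\langle Y\rangle=(A;H)^{\mathsf w},\qquad A^{\mathsf a};\langle Y\rangle=A;Y.\tag{4}
$$

The first identity holds because $\langle Y\rangle\subseteq U$, and $A$ lets us choose the intermediate observation to be diverged, where $\langle Y\rangle$ equals $U$. In the other two, the intermediate observation is respectively waiting or active, where $\langle Y\rangle$ equals $H^{\mathsf w}$ or $Y$. None of $A$, $H^{\mathsf w}$, $Y$ depends on the intermediate flags, so the restriction on those flags can be dropped.

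Now apply (4) to the three kinds of input, using Lemma 2(b) and (2).

| Input | $C$ | $C;\langle Y\rangle$ |
|---|---|---|
| diverged | $U$ | $U;U=U$ |
| waiting | $H^{\mathsf w}$ | $(H;H)^{\mathsf w}=H^{\mathsf w}$ |
| active | $\overline P\cup Q^{\mathsf w}\cup R^{\mathsf a}$ | $\overline P\cup Q^{\mathsf w}\cup R;Y$ |

This proves (3).

The middle column shows that $\mathbf{R1}$, $\mathbf{R2}_c$, $\mathbf{R3}_h$ and $\mathbf{RD1}$ each fix $C$. It also shows that changing $ok'$ from false to true keeps a pair in $C$, so $C;J=C$. Finally, (3) with $Y=I^{\mathsf a}$ gives $C;E=C$. Hence both $\mathbf{SRD}$ and $\mathbf{NSRD}$ fix $C$. ∎

**Proof of Theorem 1.** Put $C=[P\vdash Q\mid R]$, $B=\overline P\cup Q^{\mathsf w}$, and

$$
L=\langle R^*;B\rangle=\langle\,R^*;\overline P\ \cup\ (R^*;Q)^{\mathsf w}\,\rangle.
$$

By Lemma 2(b), $L$ is the right-hand side of (1). Equations (2) survive composition with $R^*$ on the left, so $L$ is a contract and is healthy. It is a fixed point, because (3) gives

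$$
C;L=\langle B\cup R;R^*;B\rangle=L.
$$

Let $X$ be any healthy relation with $X\subseteq C;X$. By Lemma 2(a) and (3), $X=\langle Y\rangle$ with

$$
Y\subseteq B\cup R;Y.\tag{5}
$$

We show that every $(x,z)\in Y$ lies in $R^*;B$, by strong induction on $\#(tr_z-tr_x)$. This is immediate if $(x,z)\in B$. Otherwise (5) gives $y$ with $(x,y)\in R$ and $(y,z)\in Y$. In the factorisation

$$
tr_z-tr_x=(tr_y-tr_x)(tr_z-tr_y),
$$

the first factor is nonempty by productivity. The induction hypothesis therefore gives $(y,z)\in R^*;B$, and so $(x,z)\in R^*;B$.

Thus $X\subseteq L$, and $L$ is the weakest fixed point. ∎

## 4. Refinement, composition and parallel laws

In this section $T$ is any trace algebra. Let $C=[P_1\vdash P_2\mid P_3]$ and $D=[Q_1\vdash Q_2\mid Q_3]$ be contracts. For $i=2,3$, abbreviate the reactive implications $P_1\Rightarrow_r P_i$ and $Q_1\Rightarrow_r Q_i$ by

$$
\widehat P_i=\overline{P_1}\cup P_i,\qquad \widehat Q_i=\overline{Q_1}\cup Q_i.
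$$

All the triples calculated below satisfy (2). Indeed, for reactive $A$, each of the properties $A;U=A$ and $A;H=A$ is preserved by unions, intersections, conditionals on $st$, and composition on the left. The first implies the second because $I\subseteq H\subseteq U$.

> **Theorem 4** ([1, §§4.1, 4.3]).
>
> (a) $C\sqsubseteq D$ if and only if $P_1\subseteq Q_1$, $\ P_1\cap Q_2\subseteq P_2$ and $P_1\cap Q_3\subseteq P_3$.
>
> (b) For a nonempty family of contracts, $\bigcup_k[P^{(k)}\vdash Q^{(k)}\mid R^{(k)}]=[\bigcap_kP^{(k)}\vdash\bigcup_kQ^{(k)}\mid\bigcup_kR^{(k)}]$.
>
> (c) $C\cap D=[P_1\cup Q_1\vdash\widehat P_2\cap\widehat Q_2\mid\widehat P_3\cap\widehat Q_3]$.
>
> (d) For a condition $b$ on $st$, the contract $C\triangleleft b\triangleright D$ has components $P_i\triangleleft b\triangleright Q_i$, for $i=1,2,3$.
>
> (e) $C;D=[P_1\cap(P_3\ \mathrm{wp}\ Q_1)\vdash P_2\cup P_3;Q_2\mid P_3;Q_3]$.
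>
> (f) $C^{n+1}=[\bigcap_{i\le n}(P_3^i\ \mathrm{wp}\ P_1)\vdash\bigcup_{i\le n}P_3^i;P_2\mid P_3^{n+1}]$.

*Proof.* By Lemma 2(b), the body of $C$ equals $\overline{P_1}$, $\widehat P_2$ and $\widehat P_3$ on diverged, waiting and active *outputs*, respectively. Hence $D\subseteq C$ says

$$
\overline{Q_1}\subseteq\overline{P_1},\qquad\widehat Q_2\subseteq\widehat P_2,\qquad\widehat Q_3\subseteq\widehat P_3.
$$

Given the first inclusion, the other two reduce to $P_1\cap Q_i\subseteq P_i$. This proves (a).

The map $Y\mapsto\langle Y\rangle$ preserves nonempty unions, binary intersections and conditionals on $st$. Applying these operations to the same three cases gives (b), (c) and (d).

For (e), put $Y=\overline{Q_1}\cup Q_2^{\mathsf w}\cup Q_3^{\mathsf a}$ in (3). The resulting body is

$$
(\overline{P_1}\cup P_3;\overline{Q_1})\ \cup\ (P_2\cup P_3;Q_2)^{\mathsf w}\ \cup\ (P_3;Q_3)^{\mathsf a}.
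$$

For (f), induction using (3) shows that $C^{n+1}$ has body

$$
\bigcup_{i\le n}P_3^i;(\overline{P_1}\cup P_2^{\mathsf w})\ \cup\ (P_3^{n+1})^{\mathsf a}.
$$

In both cases Lemma 2(b) gives the stated contract. ∎

### Parallel composition

A *merge* is a predicate $M(x,y_0,y_1,z)$ on four observations. It defines

$$
A\parallel_M B=\{(x,z):\exists y_0,y_1.\ (x,y_0)\in A\wedge(x,y_1)\in B\wedge M(x,y_0,y_1,z)\}.
$$

As in [1, §§4.4, 6.6], we assume that $M$ is healthy, yields well-formed traces, and is symmetric. Explicitly:

- $M$ ignores all flags and implies $tr_x\le tr_z$;
- when $tr_x$ is a prefix of the other three traces, $M$ depends on the traces only through their differences from $tr_x$;
- $M$ is symmetric in $y_0,y_1$.

Thus $\parallel_M$, which we abbreviate to $\parallel$, preserves reactivity, is commutative, and distributes over unions.

The outer merge of [1], before its final composition with $E$, is the following predicate $N$. For inactive $x$, it says $(x,z)\in E$. For active $x$, it is

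$$
M\ \wedge\ \big(ok_z=(ok_{y_0}\wedge ok_{y_1})\big)\ \wedge\ \big(wait_z=(wait_{y_0}\vee wait_{y_1})\big).
$$

The parallel composition of $C$ and $D$ is $(C\parallel_N D);E$. The *weakest rely condition* and the *intermediate merge*, which hides $st'$, are

$$
A\ \mathrm{wr}\ P=\overline{(\overline P\parallel A);U},\qquad A\parallel^{e}B=(A\parallel B);H.
$$

> **Theorem 5** ([1, §4.4]). The parallel composition of $C$ and $D$ is
>
> $$
> \Big[\bigcap_{i=2,3}\big((\widehat P_i\ \mathrm{wr}\ Q_1)\cap(\widehat Q_i\ \mathrm{wr}\ P_1)\big)\ \vdash\ (P_2\parallel^eQ_2)\cup(P_3\parallel^eQ_2)\cup(P_2\parallel^eQ_3)\ \Big|\ P_3\parallel Q_3\Big].
> $$

*Proof.* If $x$ is inactive, then $(x,x)$ lies in both $C$ and $D$. So $C\parallel_N D$ agrees with $E$ at $x$. Composing with $E$ preserves this, since $E;E=E$ by Lemma 3 applied to $E=[U\vdash\varnothing\mid I]$.

Let $x$ be active. A merged output is diverged if either component's output is diverged, active if both are active, and waiting otherwise. After forgetting flags, the three kinds of output are therefore described by

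$$
\begin{aligned}
\text{diverged:}\quad F&=\big(\overline{P_1}\parallel(\widehat Q_2\cup\widehat Q_3)\big)\cup\big(\overline{Q_1}\parallel(\widehat P_2\cup\widehat P_3)\big),\\
\text{waiting:}\quad G&=(\widehat P_2\parallel\widehat Q_2)\cup(\widehat P_3\parallel\widehat Q_2)\cup(\widehat P_2\parallel\widehat Q_3),\\
\text{active:}\quad K&=\widehat P_3\parallel\widehat Q_3.
\end{aligned}
$$

By the three cases defining $E$, the parallel composition is

$$
\langle\,F;U\ \cup\ (G;H)^{\mathsf w}\ \cup\ K^{\mathsf a}\,\rangle.
$$

Erasing the hats in $G$ and $K$ removes only pairs that lie in $F$. This leaves the body unchanged, since both $F$ and $F;H$ are contained in $F;U$. Finally, distributing over the unions in $F$ shows that $\overline{F;U}$ is the stated precondition. Lemma 2(b) completes the proof. ∎

## 5. The exact scope of the recursion formula

For a reactive relation $R$, let $R^\omega$ consist of the pairs $(x,z)$ for which there is an infinite sequence $x=x_0,x_1,\dots$ with

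$$
(x_i,x_{i+1})\in R\quad\text{and}\quad tr_{x_i}\le tr_z\qquad\text{for all }i.
$$

It records infinitely many iterations within a bounded trace. See [10] for an algebraic study of such Zeno effects.

> **Theorem 6.** For every contract $C=[P\vdash Q\mid R]$ over any trace algebra,
>
> $$
> \mu X\bullet C;X=\Big[\ \overline{R^\omega}\cap\bigcap_{i\ge0}(R^i\ \mathrm{wp}\ P)\ \vdash\ R^*;Q\ \Big|\ \mathit{false}\ \Big].
> $$
>
> Consequently:
>
> (a) Formula (1) holds for $C$ if and only if $R^\omega\subseteq R^*;\overline P$.
>
> (b) Formula (1) holds for all productive contracts if and only if no infinite strictly increasing sequence in $T$ has an upper bound.

*Proof.* The relation $R^\omega$ is contained in $U$ and ignores the flags. If we write $tr_{x_i}=tr_xu_i$ and $tr_z=tr_xt$, its defining conditions involve the traces only through the $u_i$ and $t$. So $R^\omega$ is reactive. Enlarging the bound shows $R^\omega;U=R^\omega$. Adding or deleting a first step shows $R;R^\omega=R^\omega$.

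Put $B=\overline P\cup Q^{\mathsf w}$. The stated right-hand side is thus a contract, equal to $\langle R^\omega\cup R^*;B\rangle$ by Lemma 2(b). It is a fixed point by (3).

Let $Y$ be a body satisfying (5), and let $(x_0,z)\in Y\setminus(R^*;B)$. By (5), there is $x_1$ with $(x_0,x_1)\in R$ and $(x_1,z)\in Y$. The pair $(x_1,z)$ is again outside $R^*;B$, since otherwise $(x_0,z)$ would be inside. Repeating this gives an infinite $R$-sequence. Its traces are bounded by $tr_z$ because $Y\subseteq U$. Hence $Y\subseteq R^\omega\cup R^*;B$, which proves the formula.

For (a), formula (1) now holds exactly when $R^\omega\subseteq R^*;B$. Since $R^\omega$ ignores the flags, taking $ok'$ false shows that this is equivalent to $R^\omega\subseteq R^*;\overline P$.

For (b), if $T$ has no such sequence, productivity forces $R^\omega=\varnothing$. If $T$ has one, take $P=U$, $Q=\varnothing$ and $R=(tr<tr')$. This contract is productive and has $R^\omega\ne\varnothing=R^*;\overline P$. Apply (a) in both cases. ∎

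For example, over the continuous-time trace algebra $(\mathbb R_{\ge0},+,0)$, the last contract has $R^\omega=(tr<tr')$. Its loop is $[tr'=tr\vdash\mathit{false}\mid\mathit{false}]$, whereas the right-hand side of (1) is $[U\vdash\mathit{false}\mid\mathit{false}]$. The measure, which [1] introduces with the proof of (1) rather than with its statement, therefore cannot simply be omitted. Theorem 6(b) gives the weakest condition on traces that can replace it.
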